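\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title[Random zero sequences]{Random Zero Sequences in Bergman and Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for arbitrary prescribed moduli $r_n$, when a sequence with independent uniformly distributed arguments is almost surely a zero set for a Bergman space or for the Fock space. In the Bergman space $A^p$ this happens if and only if $\sum n^{-2}(r_1\cdots r_n)^{-p}<\infty$, and there is a corresponding law for every doubling radial weight. In the Fock space the answer is a test of Kolmogorov--Erd\H{o}s type, which compares the defect in Jensen's formula with a planar random walk. For instance, $r_n^2=n+a\sqrt{n\log n\log\log\log n}$ gives a zero set almost surely exactly when $a>1$. We also locate, up to a constant factor, the transition to uniqueness sets, which occurs at the smaller scale $\sqrt{n\log\log n}$.
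\end{abstract}

\maketitle

\section{Introduction}

In the Hardy space, the moduli of a sequence decide whether it is a zero set. In Bergman and Fock spaces the arguments matter as well, and their influence is hard to describe \cite{Ho1,Z}. This leads to a classical question: \emph{which moduli give a zero set for almost every choice of the arguments?} It goes back to LeBlanc \cite{LB} and Bomash \cite{Bom} for Bergman spaces, and to Zhu for the Fock space (see \cite[Chapter 5]{Z} and \cite{FT}). In both settings the critical density is known, but to our knowledge no necessary and sufficient condition has been found. The purpose of this paper is to give one in each case, with no regularity assumption on the moduli.

We fix radii $0<r_1\le r_2\le\cdots$, tending to $1$ when we work in the unit disk $\DD$ and to $\infty$ when we work in the plane. The associated Steinhaus sequence is
\[
\Lambda=\{\lambda_n\}_{n\ge1},\qquad \lambda_n=r_ne^{i\theta_n},
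\]
where the $\theta_n$ are independent and uniform on $[0,2\pi]$. We call $\Lambda$ a \emph{zero set} for a space of analytic functions if some function in the space has exactly the zeros $\Lambda$, counted with multiplicity. We call it a \emph{uniqueness set} if no nonzero function in the space vanishes on $\Lambda$. Our conditions involve the counting functions
\[
n(r)=\#\{n:r_n\le r\},\qquad N(r)=\int_0^r\frac{n(t)}{t}\,dt=\sum_n\log^+\frac r{r_n}.
\]

For the Dirichlet space the 0-1 law for zero sets is due to Bogdan \cite{Bog}. Chalmoukis, Hartmann, Kellay and Wick \cite{CHKW} extended it to the weighted spaces between the Dirichlet and the Hardy space, and found the 0-1 law for interpolation on that scale. Our starting point is their treatment of random Carleson measures. The mass of a dyadic window is a sum of independent terms, so its generating function is a product. Markov's inequality turns a bound for this product into a tail estimate that can be summed over all windows, and the Borel--Cantelli lemma gives a uniform bound.

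We apply this idea to the logarithm of a random product vanishing on $\Lambda$. In the disk the generating function alone is enough. In the plane we use the whole scheme, with a separate family of windows for each Fourier coefficient. It shows that all frequencies but the first are negligible. The first one is a planar random walk, and it determines the answer.

\subsection{Bergman spaces}

Let $\mu\neq0$ be a finite positive measure on $[0,1)$, and put $\widehat\mu(r)=\mu([r,1))$. For $0<p<\infty$, the space $A^p_\mu$ consists of the analytic functions on $\DD$ such that
\[
\int_{[0,1)} M_p(r,f)^p\,d\mu(r)<\infty,\qquad M_p(r,f)^p=\int_0^{2\pi}|f(re^{i\theta})|^p\frac{d\theta}{2\pi}.
\]
We say that $\mu$ is \emph{doubling} if, for some $\beta>0$,
\begin{equation}\label{doubling}
\widehat\mu(r)\le2^\beta\,\widehat\mu\Big(\frac{1+r}2\Big),\qquad 0\le r<1.
\end{equation}
The measures $(1-r)^\alpha dr$, $\alpha>-1$, are doubling. They give the standard spaces $A^p_\alpha$, with $A^p=A^p_0$.

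LeBlanc \cite{LB} and Bomash \cite{Bom} proved sufficient conditions of the form
\begin{equation}\label{LBB}
\limsup_{r\to1}\frac{\sum_{r_n\le r}(1-r_n)}{\log\frac1{1-r}}<c,
\end{equation}
the latter with the best constant $c=1/p$ for $A^p$, $1\le p\le2$. Further sufficient conditions are in \cite{Ho2,NW}; see the introduction of \cite{LZ} for an overview. We prove that the necessary condition given by Jensen's formula is almost surely sufficient.

\begin{theorem}\label{ThmB}
Let $0<p<\infty$ and let $\mu$ be doubling. Then
\[
P(\Lambda\text{ is a zero set for }A^p_\mu)=\begin{cases}1\\0\end{cases}
\text{if and only if }\int_{[0,1)}e^{pN}d\mu\ \begin{cases}<\infty\\=\infty.\end{cases}
\]
\end{theorem}

\begin{coro}\label{CorB}
The sequence $\Lambda$ is almost surely a zero set for $A^p_\alpha$ if and only if
\[
\sum_{n\ge1}\frac1{n^{2+\alpha}(r_1\cdots r_n)^p}<\infty.
\]
\end{coro}

For example, if $(r_1\cdots r_n)^{-p}\simeq n/\log^\gamma n$, then the upper limit in \eqref{LBB} equals $1/p$ for every $\gamma$, and $\Lambda$ is almost surely a zero set for $A^p$ exactly when $\gamma>1$.

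\subsection{The Fock space}

For $0<p\le\infty$, let $\cF^p$ be the space of entire functions $f$ with $f(z)e^{-|z|^2/2}\in L^p(\CC)$. Recall that $\cF^p\subset\cF^\infty$ \cite[Chapter 2]{Z}.

\subsubsection{\bf Random zero sequences}

Randomly perturbed lattices were studied by Chistyakov, Lyubarskii and Pastur \cite{CLP}. For Steinhaus sequences, Fang and Tien \cite{FT} gave a sufficient condition, and Kononova \cite{K1} showed that the critical density is $n(r)\sim r^2$. At that density both outcomes occur (see also \cite[Section 9]{K2}). The closest earlier result we know is \cite[Theorem 4.2]{K1}: if the radii increase strictly and
\[
r_n^2=n+a\sqrt n\log^bn+o(1),\qquad a>0,\quad b>3/2,
\]
then $\Lambda$ is almost surely a zero set. Recently Hou and Yang \cite{HY} settled a particular critical model left open in \cite{K1}, and Hou and Ma \cite{HM} studied deterministic critical configurations.

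To state the general law we put
\[
\delta(r)=\frac1r\Big(\frac{r^2}2-N(r)\Big)_+,\qquad \delta_n=\inf_{r\ge r_n}\delta(r),\qquad V_n=\sum_{k\le n}\frac1{r_k^2}.
\]
Thus $\delta$ measures the room left in Jensen's formula, and $V_n$ is the variance of $\sum_{k\le n}1/\lambda_k$. Let
\begin{equation}\label{Sigma}
\Sigma=\sum_{n\ge1}\frac1{r_n^2V_n}\Big(1+\frac{\delta_n^2}{V_n}\Big)\exp\Big(-\frac{\delta_n^2}{V_n}\Big).
\end{equation}

\begin{theorem}\label{ThmF}
Let $0<p\le\infty$. Then
\[
P(\Lambda\text{ is a zero set for }\cF^p)=\begin{cases}1\\0\end{cases}
\text{if and only if }\ \Sigma\ \begin{cases}<\infty\\=\infty.\end{cases}
\]
\end{theorem}

In contrast with Theorem \ref{ThmB}, the condition does not depend on $p$.

\subsubsection{\bf Random uniqueness sequences}

A subset of a zero set for $\cF^p$ need not be a zero set \cite[Chapter 5]{Z}, so uniqueness is a separate question. For it we find the exact order of the threshold, though not the exact constant.

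\begin{theorem}\label{ThmU}
There are absolute constants $0<c_*\le C_*<\infty$ such that, for $0<p\le\infty$,
\[
P(\Lambda\text{ is a uniqueness set for }\cF^p)=
\begin{cases}
1&\text{if }\ \displaystyle\limsup_{r\to\infty}\frac{\delta(r)}{\sqrt{\log\log r}}<c_*,\\[3mm]
0&\text{if }\ \displaystyle\liminf_{r\to\infty}\frac{\delta(r)}{\sqrt{\log\log r}}>C_*.
\end{cases}
\]
\end{theorem}

The two thresholds are different, as the family considered in \cite{K1} already shows.

\begin{coro}\label{CorF}
Let $a>0$ and $0<p\le\infty$.
\begin{itemize}
\item[(i)] Let $r_n^2=n+a\sqrt n\log^bn+O(1)$. Almost surely, $\Lambda$ is a zero set for $\cF^p$ if $b>1/2$, is a uniqueness set if $b\le0$, and is neither if $0<b\le1/2$.
\item[(ii)] Let $r_n^2=n+a\sqrt{n\log n\log\log\log n}+O(1)$. Then $\Lambda$ is a zero set for $\cF^p$ with probability $1$ if $a>1$, and with probability $0$ if $a\le1$.
\end{itemize}
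\end{coro}

\subsection{Organization of the paper}

Section \ref{SecB} treats Bergman spaces and is independent of the rest. In Section \ref{SecP} we estimate the random canonical product in the plane. Theorem \ref{ThmF} is proved in Section \ref{SecF}, and Theorem \ref{ThmU} and Corollary \ref{CorF} in Section \ref{SecU}. The annex contains the version of the Dvoretzky--Erd\H{o}s test that we need. Standard facts on random series and Brownian motion can be found in \cite{Ka,MP}.

We write $A\lesssim B$ if $A/B$ is bounded above, $A\simeq B$ if also $B\lesssim A$, and $A\sim B$ if $A/B\to1$. In the phrase ``for large $r$'' the threshold may depend on the radii and on the outcome $(\theta_n)$. The letter $C$ without an index denotes absolute constants.

\section{Zero sequences in Bergman spaces}\label{SecB}

As in \cite{LB,Bom}, we bound the expected norm of a random product. We use Blaschke factors normalized to equal $1$ at the origin.

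\subsection{The generating function of one factor}

The next lemma bounds the $p$-th mean of a factor by an average of its logarithmic means on larger circles. There is no error term, so the estimate can be summed over all the zeros.

\begin{lem}\label{OneFactor}
Let $p>0$ and $\ve=1/(2+10p)$. Let $a,r\in[1/e,1)$, $|z|=r$, and $\lambda=ae^{i\theta}$ with $\theta$ uniform. Then
\[
\frac1p\log\EE\Big|\frac{1-z/\lambda}{1-\overline\lambda z}\Big|^p\le\int_0^1\log^+\frac{r^{\ve s}}a\,ds.
\]
\end{lem}

\begin{proof}
We may take $z=r$. Put $x=\log(1/r)$, $y=\log(1/a)$, $m=\min(x,y)$ and $M=\max(x,y)\le1$. The modulus of the factor is $e^{y-G}$, where
\[
G=\log\Big|\frac{1-\overline\lambda z}{\lambda-z}\Big|=m+\sum_{k\ge1}\frac{e^{-k(M-m)}(1-e^{-2km})}k\cos k\theta
\]
is nonnegative. Hence $\EE G=m$ and
\[
\EE G^2=m^2+\frac12\sum_{k\ge1}\frac{e^{-2k(M-m)}(1-e^{-2km})^2}{k^2}.
\]
If $m\le M/2$, the last sum is at most $4m^2\sum_ke^{-kM}\le4m^2/M$. If $m>M/2$, it is at most $\int_0^\infty\min(t^{-2},4m^2)\,dt=4m\le8m^2/M$. So $\EE G^2\le5m^2/M$.

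By $e^{-t}\le1/(1+t)$ and the Cauchy--Schwarz inequality,
\[
\frac1p\log\EE e^{-pG}\le-\EE\frac G{1+pG}\le-\frac{(\EE G)^2}{\EE G+p\,\EE G^2}\le-\frac{xy}{M+5pm}.
\]
Since $M+5pm\le x+(1+5p)y$, the left side in the lemma is at most
\[
y-\frac{xy}{x+(1+5p)y}=\frac{y^2}{y+2\ve x}.
\]
The right side is $\int_0^1(y-\ve sx)_+\,ds$. It equals $y^2/(2\ve x)$ if $y\le\ve x$, and $y-\ve x/2$ if $y\ge\ve x$. In both cases it is at least $y^2/(y+2\ve x)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

If $f\not\equiv0$ vanishes on $\Lambda$, Jensen's formula gives $M_p(r,f)\gtrsim e^{N(r)}$ for $r\ge1/2$. So $\Lambda$ is never a zero set when the integral diverges.

Suppose that $\int e^{pN}d\mu<\infty$. Finitely many zeros can be restored by a polynomial factor, so we may assume $r_1\ge1/e$. Iterating \eqref{doubling}, and using $\sqrt r\le(1+r)/2$, we get
\begin{equation}\label{doubling2}
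\widehat\mu(r)\gtrsim(1-r)^\beta,\qquad \widehat\mu(r^{1/t})\le(2/t)^\beta\,\widehat\mu(r)\quad(0<t\le1).
\end{equation}
Since $e^{pN(r)}\widehat\mu(r)$ is bounded, $N(r)\lesssim\log\frac e{1-r}$. Therefore
\[
\sum_n(1-r_n)^2\le\sum_n\log^2r_n=2\int_0^1N(r)\frac{dr}r<\infty.
\]
Consider
\[
f(z)=\prod_n\frac{1-z/\lambda_n}{1-\overline{\lambda_n}z}=\prod_n\big(1-u_n(z)\big),\qquad u_n(z)=\frac{(1-r_n^2)z}{\lambda_n(1-\overline{\lambda_n}z)}.
\]
The $u_n$ are independent and have mean zero. On each disk $|z|\le\rho<1$ their supremum norms are square summable. Hence $\sum u_n$ converges almost surely in the Hardy space $H^2$ of each such disk. It follows that almost surely the product converges locally uniformly and has exactly the zeros $\Lambda$.

Let $|z|=r\ge1/e$. Independence, Lemma \ref{OneFactor} and Fatou's lemma give
\[
\EE|f(z)|^p\le\exp\Big(p\int_0^1N(r^{\ve s})\,ds\Big)\le e^\beta\int_0^1s^\beta e^{pN(r^{\ve s})}\,ds.
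\]
The second step is Jensen's inequality together with $\int_0^1\log s\,ds=-1$, as in the usual proof of the P\'olya--Knopp inequality. The function $e^{pN}$ is continuous and nondecreasing, so comparing level sets by means of \eqref{doubling2} yields
\[
\int e^{pN(r^t)}\,d\mu(r)\le(2/t)^\beta\int e^{pN}d\mu,\qquad 0<t\le1.
\]
Taking $t=\ve s$ we obtain
\[
\EE\int_{[1/e,1)}M_p(r,f)^p\,d\mu(r)\le(2e/\ve)^\beta\int e^{pN}d\mu<\infty.
\]
Thus $f\in A^p_\mu$ almost surely. \qed

\begin{proof}[Proof of Corollary \ref{CorB}]
Let $a_0=1$ and $a_n=(r_1\cdots r_n)^{-p}$, so that $e^{pN(r)}=\max_na_nr^{pn}$. For $n\ge2$ this is at least $4^{-p}a_n$ on $[1-\frac1n,1-\frac1{n+1}]$. Since $(a_n)$ increases, it is everywhere at most $(1-r^p)\sum_na_nr^{pn}$. Integrating both bounds against $(1-r)^\alpha dr$ shows that the integral in Theorem \ref{ThmB} is finite exactly when $\sum a_nn^{-2-\alpha}$ is.
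\end{proof}

\section{The random canonical product}\label{SecP}

From now on $r_n\to\infty$. By Jensen's formula, $\Lambda$ is a uniqueness set for $\cF^\infty$, whatever the arguments, unless there is $C_0$ with
\begin{equation}\label{Jensen}
N(r)\le r^2/2+C_0,\qquad r>0.
\end{equation}
We assume \eqref{Jensen} in this section, and write
\[
S(r)=\sum_{r_n\le r}\frac1{\lambda_n},\qquad V(r)=\sum_{r_n\le r}\frac1{r_n^2}.
\]
For large $r$ we have $n(r)\le N(er)\le4r^2$. Hence $V(r)\lesssim\log r$ and $\sum r_n^{-3}<\infty$, and the series $\sum\lambda_n^{-2}$ of independent centered terms converges almost surely. So almost surely
\[
\Pi(z)=\prod_n\Big(1-\frac z{\lambda_n}\Big)e^{z/\lambda_n}
\]
converges locally uniformly to an entire function with zeros $\Lambda$. It differs from the canonical product of genus two by the factor $\exp(\frac{z^2}2\sum\lambda_n^{-2})$.

\begin{prop}\label{Product}
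There is an absolute constant $C_1$ such that, with
\[
\cE(r)=C_1\sqrt{\log(2+V(r))}+\sqrt{\delta(r)},
\]
the following holds almost surely for large $r$. For $|z|=r$,
\begin{equation}\label{upper}
\log|\Pi(z)|\le N(r)+\re\big(zS(r)\big)+r\cE(r),
\end{equation}
and for every polynomial $Q$,
\begin{equation}\label{lower}
\max_{|z|=r}\log|e^{Q}\Pi|\ge N(r)+\max_{|z|=r-1}\re\big(Q(z)+zS(r)\big)-r\cE(r).
\end{equation}
\end{prop}

\subsection{Fourier coefficients}

Put $q_n(r)=\min(r/r_n,r_n/r)$ and
\[
c_1(r)=\sum_{r_n\le r}q_n(r)e^{-i\theta_n},\qquad c_k(r)=\sum_nq_n(r)^ke^{-ik\theta_n}\quad(k\ge2).
\]
Let $\sigma_1(r)=r$, and $\sigma_k(r)^2=\sum_nq_n(r)^{2k}$ for $k\ge2$. The first lemma says that the radii cannot cluster near a circle on which Jensen's inequality is almost an equality. This is why we need no regularity assumption.

\begin{lem}\label{Variance}
For large $r$ we have $\sum_nq_n(r)^3\le9r^2$ and
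\[
\sigma_k(r)\le C\Big(\frac r{\sqrt k}+r^{3/4}\big(1+\delta(r)\big)^{1/4}\Big),\qquad k\ge1.
\]
\end{lem}

\begin{proof}
Let $D=r(1+\delta(r))$. For large $r$ we have $D\le r^2$ and, by \eqref{Jensen},
\[
N(re^s)-N(r)\le\frac{r^2}2(e^{2s}-1)+D,\qquad s\in\RR.
\]
Sum the elementary identity
\[
e^{-m|u|}=m^2\int_\RR e^{-m|s|}\big((s-u)_+-(-u)_+\big)\,ds
\]
over $u=\log(r_n/r)$. For real $m\ge3$ this gives
\begin{align*}
\sum_nq_n(r)^m&=m^2\int_\RR e^{-m|s|}\big(N(re^s)-N(r)\big)\,ds\\
&\le\frac{4mr^2}{m^2-4}+2mD\le\frac{8r^2}m+2mD.
\end{align*}
The choice $m=3$ proves the first claim. For $k\ge2$ take $m=\min(2k,3r/\sqrt D)$. Since $q_n\le1$, we get $\sigma_k(r)^2\le4r^2/k+9r\sqrt D$.
\end{proof}

We now follow the scheme of \cite{CHKW}. Let $a_n\ge0$ with $\sum a_n^2\le\sigma^2$. Since $\EE e^{s\cos\theta}\le e^{s^2/4}$, the generating function of $\sum_{n\le m}a_n\cos\theta_n$ is at most $e^{s^2\sigma^2/4}$. By Doob's maximal form of Markov's inequality, some partial sum exceeds $u>0$ with probability at most $e^{-u^2/\sigma^2}$. Applying this to $\pm\re$ and $\pm\im$ we get
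\begin{equation}\label{Maximal}
P\Big(\sup_m\Big|\sum_{n\le m}a_ne^{-ik\theta_n}\Big|>x\sigma\Big)\le4e^{-x^2/2},\qquad x>0,\ k\ge1.
\end{equation}

\begin{lem}\label{Windows}
Let $\ell_j\ge1$ and $\sum_je^{-\ell_j}<\infty$. Almost surely, for large $j$,
\[
|c_k(r)|\le C\sigma_k(r)\sqrt{\ell_j+\log k},\qquad 2^j\le r<2^{j+1},\quad k\ge1.
\]
\end{lem}

\begin{proof}
Divide $[2^j,2^{j+1})$ into $k$ windows $[R,R')$ with $R'=2^{1/k}R$. For $r$ in such a window and $k\ge2$,
\[
c_k(r)=\Big(\frac Rr\Big)^k\sum_{r_n\le r}\Big(\frac{r_n}R\Big)^ke^{-ik\theta_n}+\Big(\frac r{R'}\Big)^k\sum_{r_n>r}\Big(\frac{R'}{r_n}\Big)^ke^{-ik\theta_n}.
\]
The first sum is a partial sum of a fixed sum over $r_n\le R'$. The second is a tail of a fixed series over $r_n>R$. In both, the coefficients are at most $4q_n(R)^k$, so their $\ell^2$ norm is at most $4\sigma_k(R)$. Moreover $\sigma_k(R)\le2\sigma_k(r)$. For $k=1$ only the first sum is present, and the norm of its coefficients is at most $2\sqrt{n(2R)}\le8R$.

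Apply \eqref{Maximal} with $x^2=2\ell_j+6\log k$. The asserted bound fails somewhere in the window with probability at most $8e^{-\ell_j}k^{-3}$. The sum over all windows is at most $8\sum_je^{-\ell_j}\sum_kk^{-2}<\infty$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Proposition \ref{Product}}

Let $z=re^{i\theta}$ and $w_n=q_n(r)e^{i(\theta-\theta_n)}$. For $0<\rho\le1$ put
\[
X_\rho(z)=\sum_{r_n\le r}\log|1-\rho w_n|+\sum_{r_n>r}\big(\log|1-\rho w_n|+\rho\re w_n\big).
\]
Then
\begin{equation}\label{Decomp}
\log|\Pi(z)|=N(r)+\re\big(zS(r)\big)+X_1(z).
\end{equation}
Fix $\rho=1-1/r$. As a function of $\theta$, $X_\rho$ is the convolution of $X_1$ with the Poisson kernel $P_\rho$, and
\[
X_\rho(z)=-\re\sum_{k\ge1}\frac{\rho^k}kc_k(r)e^{ik\theta},\qquad |X_\rho(z)|\le Y(r):=\sum_{k\ge1}\frac{\rho^k}k|c_k(r)|.
\]

Add $\re Q$ to \eqref{Decomp} and convolve with $P_\rho$. This does not increase the maximum over $\theta$, and it replaces $z$ by $\rho z$ in $Q(z)+zS(r)$. We obtain \eqref{lower} with $Y(r)$ in place of $r\cE(r)$.

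For the upper bound we compare $X_1$ with $X_\rho$. If $|w|\le1$, then
\[
|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\ge0.
\]
So each of the at most $16r^2$ indices with $r_n\le2r$ contributes at most $\frac12\log\frac1\rho+1-\rho\le2/r$ to $X_1-X_\rho$. The other indices contribute
\[
-\re\sum_{r_n>2r}\sum_{k\ge2}\frac{1-\rho^k}kw_n^k\le\frac1r\Big(r^2\Big|\sum_{r_n>2r}\lambda_n^{-2}\Big|+2\sum_nq_n(r)^3\Big),
\]
which is at most $19r$ for large $r$. Thus \eqref{upper} holds with $Y(r)+51r$ in place of $r\cE(r)$.

It remains to estimate $Y$. Let $\cJ=\{j\ge1:N(2^{j+1})\ge4^{j-1}\}$. Put $\ell_j=1+2\log i$ if $j$ is the $i$-th element of $\cJ$, and $\ell_j=1+2\log j$ if $j\notin\cJ$. Then $\sum e^{-\ell_j}<\infty$, and always $\ell_j\le1+2\log j$. For large $j$ and $2^j\le r<2^{j+1}$, Lemmas \ref{Variance} and \ref{Windows} give
\begin{align*}
\frac{Y(r)}r&\le C\sqrt{\ell_j}\sum_{k\ge1}\frac{\rho^k\sqrt{1+\log k}}k\Big(\frac1{\sqrt k}+\frac{(1+\delta(r))^{1/4}}{r^{1/4}}\Big)\\
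&\le C\sqrt{\ell_j}\Big(1+\frac{\log^{3/2}r}{r^{1/4}}\big(1+\delta(r)\big)^{1/4}\Big)\le C\sqrt{\ell_j}+\frac12\sqrt{\delta(r)}.
\end{align*}
If $j\notin\cJ$, then $N(r)\le r^2/4$. Hence $\delta(r)\ge r/4$, and $C\sqrt{\ell_j}\le\frac12\sqrt{\delta(r)}$ for large $j$.

If $j$ is the $i$-th element of $\cJ$, we use
\[
V(r)\ge4\int_0^r\frac{N(t)}{t^3}\,dt,
\]
which follows from $\int_{r_n}^\infty t^{-3}\log(t/r_n)\,dt=1/(4r_n^2)$. For each $j'\in\cJ$ with $j'\le j-2$, the interval $[2^{j'+1},2^{j'+2}]$ contributes at least $3/128$ to the integral. So $i\le2+11V(r)$ and $\ell_j\le C\log(2+V(r))$.

In both cases $Y(r)+51r\le r\cE(r)$ for a suitable absolute $C_1$. \qed

\section{Zero sequences in the Fock space}\label{SecF}

Proposition \ref{Product} reduces the problem to a comparison of $|S(r)|$ with $\delta(r)$.

\subsection{The first frequency}

Let $W$ be a complex Brownian motion normalized by $\EE|W_t|^2=t$, so that $P(|W_t|>x)=e^{-x^2/t}$. Put
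\[
H(x)=(1+x)e^{-x},\qquad J(h)=\int_1^\infty H\Big(\frac{h(t)^2}t\Big)\frac{dt}t.
\]
The function $H$ decreases on $[0,\infty)$, and $|H'|\le H$ there.

\begin{lem}\label{Test}
Let $h:[1,\infty)\to[0,\infty)$ be nondecreasing.
\begin{itemize}
\item[(i)] If $J(h)<\infty$, then almost surely $|W_t|\le h(t)$ for large $t$.
\item[(ii)] If $J(h)=\infty$, then with positive probability $|W_t|>h(t)$ for an unbounded set of $t$.
\end{itemize}
\end{lem}

This is the test of Dvoretzky and Erd\H{o}s \cite{DE}. It is usually stated for monotone $h(t)/\sqrt t$, which we cannot assume, so we prove it in Section \ref{Annex}.

\begin{prop}\label{Walk}
Assume \eqref{Jensen} and $V_n\to\infty$. Almost surely $S(r)=o(V(r)^{2/3})$, and
\[
L:=\limsup_{r\to\infty}\frac{|S(r)|-\delta(r)}{V(r)^{1/3}}=\begin{cases}-\infty&\text{if }\Sigma<\infty,\\+\infty&\text{if }\Sigma=\infty.\end{cases}
\]
\end{prop}

\begin{proof}
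By Kolmogorov's 0-1 law, $L$ is almost surely a constant in $[-\infty,+\infty]$.

We first embed the walk in $W$, in the manner of Skorokhod. Let $T_0=0$, and let $T_n$ be the first time after $T_{n-1}$ at which $|W_t-W_{T_{n-1}}|=1/r_n$. By the strong Markov property and rotation invariance, we may assume that $1/\lambda_n=W_{T_n}-W_{T_{n-1}}$. The variables $T_n-T_{n-1}$ are independent, with mean $r_n^{-2}$ and variance $Cr_n^{-4}$. Hence $T_n-V_n$ converges almost surely. Also, almost surely, the oscillation of $W$ on $[t,t+1]$ is $O(\sqrt{\log t})$, and $W_t=o(t^{2/3})$. Therefore
\begin{equation}\label{Embed}
S(r)=W_{V(r)}+o\big(V(r)^{1/3}\big)=o\big(V(r)^{2/3}\big).
\end{equation}

Next we check that the test is stable. Fix $A>0$. If $t$ is large, $x,x'\ge0$, $|t-t'|\le A$ and $|x-x'|\le A(x^{2/3}+t^{1/3})$, then
\begin{equation}\label{Stable}
H(x'^2/t')+1/t\simeq H(x^2/t)+1/t.
\end{equation}
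Indeed, for $x\le t^{3/5}$ the two arguments of $H$ differ by a bounded amount, and for $x>t^{3/5}$ both values of $H$ are less than $1/t$.

Let $V_0=0$ and define $g(t)=\delta_n$ for $V_{n-1}<t\le V_n$. For $A>0$ the functions
\[
g,\qquad g_-=(g-Ag^{2/3})_+,\qquad g_+(t)=g(t)+3At^{1/3}
\]
are nondecreasing. The $n$-th term of $\Sigma$ is $(V_n-V_{n-1})V_n^{-1}H(\delta_n^2/V_n)$. So by \eqref{Stable} the quantities $\Sigma$, $J(g)$, $J(g_-)$ and $J(g_+)$ are all finite or all infinite.

\emph{The case $\Sigma<\infty$.} If $g(t)<\sqrt t$ and $t\ge2$, then $[t/2,t]$ contributes at least $H(2)\log2$ to $J(g)$. Hence $g(t)\ge\sqrt t$ for large $t$. Lemma \ref{Test}(i), applied to $g_-$, now gives $|W_t|\le g(t)-At^{1/3}$ for large $t$. Since $g(V(r))=\delta_{n(r)}\le\delta(r)$, we get $L\le-A$ from \eqref{Embed}.

\emph{The case $\Sigma=\infty$.} By Lemma \ref{Test}(ii), applied to $g_+$, and the bound on the oscillation of $W$, infinitely many of the events
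\[
E_n=\big\{|W_{V_n}|>\delta_n+2AV_n^{1/3}\big\}
\]
occur with some probability $c>0$. Choose nonrandom $s_n\ge r_n$ with $\delta(s_n)\le\delta_n+1$. Put $U_n=V(s_n)\ge V_n$ and
\[
F_n=\big\{|W_{U_n}|\ge|W_{V_n}|+\sqrt{U_n-V_n}\big\}.
\]
Given the path up to time $V_n$, the event $F_n$ has probability at least $c'=P(\re W_1\ge1)$, as one sees by projecting the increment on the direction of $W_{V_n}$. Splitting according to the first $n\ge n_0$ for which $E_n$ occurs, we get
\[
P\Big(\bigcup_{n\ge n_0}E_n\cap F_n\Big)\ge cc'\qquad\text{for every }n_0.
\]
So $E_n\cap F_n$ occurs infinitely often with positive probability. On $E_n\cap F_n$, for large $n$,
\[
|W_{U_n}|-\delta(s_n)\ge2AV_n^{1/3}+\sqrt{U_n-V_n}-1\ge AU_n^{1/3};
\]
for the last step consider $U_n\le2V_n$ and $U_n>2V_n$ separately. By \eqref{Embed}, $L\ge A$.

Since $A$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{ThmF}}

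We shall use the inequality
\begin{equation}\label{E1}
|(1-w)e^w|\le e^{|w|^2/2},\qquad w\in\CC,
\end{equation}
which follows from $|1-w|^2\le\exp(|w|^2-2\re w)$.

\emph{Zero set with probability $1$.} Let $\Sigma<\infty$. If $(V_n)$ is bounded, then $\Pi$ converges for all arguments, and \eqref{E1}, applied to all but finitely many factors, gives $\log^+|\Pi(z)|=o(|z|^2)$. So $\Pi\in\cF^p$.

Suppose that $V_n\to\infty$. Then $\sum1/(r_n^2V_n)=\infty$, so the nondecreasing sequence $(\delta_n)$ is unbounded. Hence $\delta(r)\to\infty$, and $N(r)=r^2/2-r\delta(r)$ for large $r$. In particular \eqref{Jensen} holds. By \eqref{upper}, almost surely for large $r=|z|$,
\[
\log|\Pi(z)|-\frac{r^2}2\le r\big[\,|S(r)|+\cE(r)-\delta(r)\big].
\]
Where $\delta(r)\le V(r)^{2/3}$ we have $\cE(r)\lesssim V(r)^{1/3}$, and the bracket tends to $-\infty$ because $L=-\infty$. Where $\delta(r)>V(r)^{2/3}$ we have $|S(r)|+\cE(r)=o(\delta(r))$, with the same conclusion. Thus $|\Pi(z)|e^{-|z|^2/2}\le e^{-|z|}$ for large $|z|$, and $\Pi\in\cF^p$ for every $p$.

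\emph{Zero set with probability $0$.} Let $\Sigma=\infty$, which forces $V_n\to\infty$. We may assume \eqref{Jensen}. Fix an outcome for which the conclusions of Propositions \ref{Product} and \ref{Walk} hold, and suppose that $f\in\cF^\infty$ has exactly the zeros $\Lambda$. By Hadamard's theorem we may take $f(z)=e^{az+bz^2}\Pi(z)$. For large $r$,
\[
\max_{|z|=r-1}\re\big(bz^2+(a+S(r))z\big)\ge(r-1)|a+S(r)|.
\]
This is an equality if $b=0$. If $b\ne0$, averaging over $\pm z$ shows that the maximum is at least $|b|(r-1)^2$, while $S(r)=O(\log r)$. Since $N(r)\ge r^2/2-r\delta(r)$, inequality \eqref{lower} gives
\[
\max_{|z|=r}\log|f|-\frac{r^2}2\ge r\big[\,|S(r)|-\delta(r)-\cE(r)-O(1)\big].
\]
As $L=+\infty$, there is a sequence of $r\to\infty$ along which $(|S(r)|-\delta(r))/V(r)^{1/3}\to+\infty$. Along it we eventually have $\delta(r)\le|S(r)|\le V(r)^{2/3}$, so $\cE(r)\lesssim V(r)^{1/3}$ and the bracket tends to $+\infty$. This contradicts $f\in\cF^\infty$. \qed

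\section{Uniqueness sequences in the Fock space}\label{SecU}

\subsection{Proof of Theorem \ref{ThmU}}

\emph{Uniqueness with probability $0$.} We add zeros that cancel the walk $S$. The hypothesis implies \eqref{Jensen}, so $V(2^{j+1})-V(2^j)\le16$ for large $j$. By \eqref{Maximal} and the Borel--Cantelli lemma, almost surely for large $j$,
\begin{equation}\label{Incr}
|S(r)-S(2^j)|\le8\sqrt{\log j},\qquad 2^j\le r\le2^{j+1}.
\end{equation}
Let $\zeta_j=S(2^{j+1})-S(2^j)$ and $m_j=\lfloor2^j|\zeta_j|\rfloor$. Choose $z_j$ with $|z_j|=2^j$ and $|m_j/z_j+\zeta_j|\le2^{-j}$. Since $\sum m_j4^{-j}<\infty$, the function
\[
F(z)=\prod_{j\ge1}\Big[\Big(1-\frac z{z_j}\Big)e^{z/z_j}\Big]^{m_j}
\]
is entire. For $2^l\le r=|z|<2^{l+1}$ and $l$ large, \eqref{E1} and \eqref{Incr} give
\begin{align*}
\log|F(z)|&\le\re\Big(z\sum_{j<l}\frac{m_j}{z_j}\Big)+\sum_{j<l}m_j\log\Big(1+\frac r{2^j}\Big)+\frac{r^2}2\sum_{j\ge l}\frac{m_j}{4^j}\\
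&\le-\re\big(zS(r)\big)+Cr\sqrt{\log l}.
\end{align*}
Add this to \eqref{upper} and recall that $V(r)\lesssim\log r$. With an absolute constant $C_*$ we get, for large $r$,
\[
\log|F(z)\Pi(z)|-\frac{r^2}2\le r\Big(C_*\sqrt{\log\log r}+\sqrt{\delta(r)}-\delta(r)\Big).
\]
By hypothesis the right side is eventually less than $-r$. So $F\Pi$ is a nonzero function in $\cF^p$ that vanishes on $\Lambda$.

\emph{Uniqueness with probability $1$.} We may assume \eqref{Jensen}. Then $N(r)\sim r^2/2$, and so $n(r)\sim r^2$ because $n$ is monotone.

We use Jensen's formula on disks that are not centered at the origin. Let $\nu$ be the harmonic measure at $0$ of $\Omega=\{|z-1/2|<1\}$. The function
\[
v(\lambda)=\int\log|1-\zeta/\lambda|\,d\nu(\zeta)
\]
is the Green function of $\Omega$ with pole at $0$, extended by zero. Put
\[
Z_R=\sum_n\big(v(\lambda_n/R)-\EE v(\lambda_n/R)\big)=\sum_nv(\lambda_n/R)-\int N(R|\zeta|)\,d\nu(\zeta).
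\]
Suppose that a nonzero $f\in\cF^\infty$ vanishes on $\Lambda$, whose points are almost surely distinct. After division by a monomial we have $f(0)=1$. The Poisson--Jensen formula gives $\sum_nv(\lambda_n/R)\le\int\log|f(R\zeta)|\,d\nu(\zeta)$. Since $1/2\le|\zeta|\le3/2$ on $\partial\Omega$, for large $R$ we get
\begin{equation}\label{ZR}
Z_R\le\int R|\zeta|\,\delta(R|\zeta|)\,d\nu(\zeta)+O(1)\le2c_*R\sqrt{\log\log R}.
\end{equation}

We show that this has probability $0$ if $c_*$ is small. The terms of $Z_R$ vanish for $r_n\ge3R/2$. They are bounded by an absolute constant, because $v(\lambda)+\log|\lambda|$ is bounded for $0<|\lambda|\le3/2$. For $3/4\le s\le1$ the circle $|\lambda|=s$ meets both $\Omega$ and its exterior, so by continuity the variance of $v(se^{i\theta})$ has a positive lower bound for these $s$.

Let $R_j=2^{j^2}$ and write $Z_{R_j}=Z_j'+Z_j''$, where $Z_j'$ collects the terms with $2R_{j-1}<r_n\le2R_j$. We have $\EE|Z_j''|^2\lesssim R_{j-1}^2$, so almost surely $|Z_j''|\le R_j$ for large $j$. The $Z_j'$ are independent. For large $j$ their standard deviations are at least $c_2R_j$, with $c_2>0$ absolute. If $\gamma$ is a standard normal variable, the Berry--Esseen theorem gives, for large $j$,
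\[
P\big(Z_j'>c_2R_j\sqrt{\log j}\big)\ge P\big(\gamma>\sqrt{\log j}\big)-\frac C{R_j}\ge\frac1j.
\]
By the second Borel--Cantelli lemma, almost surely $Z_{R_j}\ge R_j(c_2\sqrt{\log j}-1)$ for infinitely many $j$. Since $\log\log R_j\le2\log j$, this contradicts \eqref{ZR} for $c_*=c_2/4$. \qed

\subsection{Proof of Corollary \ref{CorF}}

In both parts $r_n^2=n+\sqrt n\,u(n)+O(1)$, where $tu'(t)/u(t)=O(1/\log t)$. Hence $V_n=\log n+O(1)$ and
\[
n(r)=r^2-ru(r^2)+O\big(1+u(r^2)^2\big).
\]
Integrating, we find $\delta(r)=u(r^2)(1+O(1/\log r))$. The statements on uniqueness in (i) now follow from Theorem \ref{ThmU}.

When $u$ is eventually increasing, we also get
\[
\frac{\delta_n^2}{V_n}=\frac{u(n)^2}{\log n}\Big(1+O\Big(\frac1{\log n}\Big)\Big).
\]
In (i), with $b>0$, this is asymptotic to $a^2\log^{2b-1}n$. Since $r_n^2V_n\sim n\log n$, we have $\Sigma<\infty$ exactly when $b>1/2$. In (ii) it equals $a^2\log\log\log n+o(1)$, so the terms of $\Sigma$ are comparable to
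\[
\frac{\log\log\log n}{n\log n\,(\log\log n)^{a^2}}.
\]
Thus $\Sigma<\infty$ exactly when $a>1$. It remains to apply Theorem \ref{ThmF}. \qed

\section{Annex: Proof of Lemma \ref{Test}}\label{Annex}

Write $x(t)=h(t)^2/t$. This function is locally bounded.

(i) Define $t_1=1$ and $t_{j+1}=t_j\big(1+\frac1{1+x_j}\big)$, where $x_j=x(t_j)$. Then $t_j\to\infty$. By L\'evy's maximal inequality,
\[
P\Big(\max_{t\le t_{j+1}}|W_t|>h(t_j)\Big)\le2e^{-x_jt_j/t_{j+1}}\le2e^{1-x_j}.
\]
Since $h$ is nondecreasing, $x_{j-1}\le2x_j$. So $[t_{j-1},t_j]$ contains the interval $[t_j/(1+\frac1{1+2x_j}),t_j]$, on which $x(t)\le x_j+1$. Its contribution to $J(h)$ is at least
\[
H(x_j+1)\log\Big(1+\frac1{1+2x_j}\Big)\gtrsim e^{-x_j}.
\]
Hence $\sum e^{-x_j}<\infty$. By the Borel--Cantelli lemma, almost surely $|W_t|\le h(t_j)\le h(t)$ on $[t_j,t_{j+1}]$ for large $j$.

(ii) We use Nelson's hypercontractive inequality \cite{Ne} in the following form. If $X,Y$ are jointly Gaussian standard vectors in $\RR^2$ whose cross-covariance is $\rho$ times the identity, $0\le\rho\le1$, then for all Borel sets $A,B$,
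\[
P(X\in A,\ Y\in B)\le\big(P(X\in A)\,P(Y\in B)\big)^{1/(1+\rho)}.
\]
Let
\[
I_T=\int_1^T\big(1+x(t)\big)\mathbf 1_{\{|W_t|>h(t)\}}\frac{dt}t.
\]
Then $\EE I_T=\int_1^TH(x(t))\,dt/t\to\infty$. Put $\rho=\sqrt{\min(s/t,t/s)}$ and $y=(x(s)+x(t))/2$. Nelson's inequality gives
\[
\EE I_T^2\le\int_1^T\!\!\int_1^TK(s,t)\frac{ds}s\frac{dt}t,\qquad K(s,t)=\big(1+x(s)\big)\big(1+x(t)\big)e^{-2y/(1+\rho)}.
\]

If $\rho y\le1$, then $K(s,t)\le e^2H(x(s))H(x(t))$.

If $\rho y>1$, then $e^{-(1-\rho)y/4}\le8\rho$. This is trivial for $\rho\ge1/2$, and otherwise follows from $e^{-y/8}\le8/y$. Since $\frac2{1+\rho}\ge1+\frac{1-\rho}2$, we obtain
\[
K(s,t)\le8\rho\,(2+y)^2e^{-y}e^{-(1-\rho)y/4}.
\]
The right side decreases in $y\ge0$. By symmetry it suffices to consider $x(t)\le x(s)$, and then $y$ may be replaced by $x(t)$. On each side of $t$ we have $|ds/s|=2\,|d\rho/\rho|$. So the integral of this bound with respect to $ds/s$ is at most
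\[
32\big(2+x(t)\big)^2e^{-x(t)}\int_0^1e^{-(1-\rho)x(t)/4}\,d\rho\le CH(x(t)).
\]

Altogether $\EE I_T^2\le e^2(\EE I_T)^2+C\,\EE I_T$. By the Paley--Zygmund inequality, $P(I_T\ge\frac12\EE I_T)$ stays bounded away from zero as $T\to\infty$. Since $I_T$ is nondecreasing in $T$, it tends to infinity with positive probability. On that event the set $\{t:|W_t|>h(t)\}$ is unbounded. \qed

\end{document}
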